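\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Simultaneous Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_k$ be circle graphs, any two of which share the same vertex set $I$ and the edges within it. They are ``simultaneous circle graphs'' if they can be represented by chords so that each vertex of $I$ receives the same chord in all $k$ representations. Deciding this is known to be NP-complete when $k$ is unbounded. The complexity for a fixed number of graphs, even for two, has been open.

We prove that the problem is NP-complete for two graphs, even if both are trees. This sets circle graphs apart from interval, chordal, comparability and permutation graphs.

We also show that this hardness depends on the shared graph having many components. When the shared graph is connected, we solve the problem in polynomial time for any number of graphs. When it has $c$ components, we solve it in polynomial time for all fixed $k$ and $c$, and in time $2^{O(kc^2)}n^{O(1)}$ if the input graphs are connected.

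\medskip
\noindent{\bf Keywords: Simultaneous Graphs, Circle Graphs, Graph Sandwich Problem, Probe Graphs, Split Trees}
\end{abstract}

\section{Introduction}

A {\em circle graph} is the intersection graph of a family of chords of a circle. Suppose that any two of the circle graphs $G_1,\dots,G_k$ have the same set $I$ of common vertices, and that they all induce the same {\em shared graph} $H$ on $I$. We call them {\em simultaneous circle graphs} if they have representations that use the same chord for each vertex of $I$.

For example, let $H$ be the clique on $\{1,2,3,4\}$. A representation of $H$ puts the four chords in a cyclic order, and a fifth chord can cross exactly two of them only if these two are neighbours in that order. Let $G_1$ add to $H$ two non-adjacent vertices with neighbourhoods $\{1,2\}$ and $\{1,3\}$, and let $G_2$ add one vertex. The two graphs are simultaneous if this vertex has neighbourhood $\{3,4\}$, but not if it has neighbourhood $\{1,4\}$.

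Jampani and Lubiw posed the simultaneous representation problem for arbitrary intersection classes. They gave polynomial algorithms for two chordal, comparability or permutation graphs~\cite{JL1} and for two interval graphs~\cite{JL2}. Bl\"asius and Rutter~\cite{BR} improved the last of these to linear time, and Rutter and Stumpf~\cite{RS} extended it to any number of graphs. Proper and unit interval graphs are also tractable~\cite{RSSV}. If different pairs of graphs may share different vertices, a variant we do not consider, the problem is NP-complete for interval graphs~\cite{BJ}.

Circle graphs can be recognized in linear time~\cite{PR}, and partial representations can be extended in almost linear time~\cite{BRS}. The work closest to ours is that of Chaplick, Fulek and Klav\'ik~\cite{CFK}. They proved that recognizing simultaneous circle graphs is fixed-parameter tractable in $|I|$, and that it is NP-complete when $k$ is part of the input. Their reduction spends one graph on each constraint of a betweenness instance, so it leaves every fixed $k\ge2$ open.

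The problem is also a {\em graph sandwich problem}~\cite{GKS}. Two graphs are simultaneous exactly when their union can be made into a circle graph by adding edges between $G_1-I$ and $G_2-I$~\cite{JL1}. If instead there are many graphs, each with a single vertex outside $I$, we obtain the recognition of {\em probe} circle graphs with a given set of probes.

In this paper we settle the problem for every fixed $k\ge2$: it is NP-complete, already for two trees (Theorem~\ref{hard}). We complement this with an algorithm that is polynomial for any number of graphs when $H$ is connected, and for any fixed number of graphs when $H$ has a bounded number of components (Theorem~\ref{algorithm}).

Our approach comes from~\cite{JL2}. There, all representations of each graph are described by a PQ-tree, the trees are restricted to $I$, and the restricted trees are tested for compatibility. For circle graphs the split tree takes the place of the PQ-tree. The difference is that a branch of a split tree occupies two arcs of the circle rather than one. A shared chord with no shared neighbour may be free to choose between the arcs. Compatibility then asks for two orders that agree on each of two classes, where the classes are ours to choose, and this is hard.

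When $H$ is connected, we express compatibility by linear equations over $GF(2)$. The quantities that we equate are those of Naji~\cite{Naji}. Linear equations have also been used to match Q-nodes in simultaneous planarity~\cite{HJL}. As with Naji's equations (see~\cite{GL}), a solution need not describe any arrangement of chords. We repair it by running quicksort on tournaments, as Ailon, Charikar and Newman do for rankings~\cite{ACN}. The main step is to choose the pivots so that repairs made separately in the $k$ trees agree on $I$.

\section{Reduction from Track Layouts}
\label{sec:hard}

In this section we fix our terminology and prove the hardness result.

A {\em diagram} on a set $V$ is a cyclic order, read clockwise, of the {\em ends} $v^0,v^1$ of the {\em chords} $v\in V$. Two chords {\em cross} if their ends alternate. A diagram $D$ is a diagram {\em of} $G$ if the crossing pairs are the edges of $G$. We write $D[X]$ for the restriction of $D$ to the chords in $X$. Exchanging the names $v^0$ and $v^1$, which we call {\em turning} $v$, does not change the graph. Thus $G_1,\dots,G_k$ are simultaneous if and only if they have diagrams with $D_1[I]=\dots=D_k[I]$.

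A {\em gap} of $D[X]$ is an open arc between two consecutive ends of $D[X]$. If $X$ is empty, the whole circle is the only gap.

\begin{lemma}
\label{onegap}
Let $D$ be a diagram of $G$. Let $X$ and $Y$ be disjoint sets that induce connected subgraphs and are not joined by an edge. Then no two ends of $X$ alternate with two ends of $Y$. Equivalently, all ends of $Y$ lie in one gap of $D[X]$.
\end{lemma}
\begin{proof}
Draw the chords as segments. The chords of $X$ and those of $Y$ form two disjoint path-connected subsets of the disk. But two paths in a disk that join alternating points of its boundary must meet.
\end{proof}

Let $F$ be a bipartite graph with sides $A$ and $B$ and edge set $E$. A {\em $(2,2)$-track layout} of $F$ consists of linear orders on $A$ and on $B$ and a colouring $\omega:E\to\{0,1\}$ such that no two edges $ab$ and $a'b'$ of the same colour satisfy $a<a'$ and $b'<b$. Angelini, Da Lozzo, Di Battista, Frati and Patrignani~\cite{ADDFP} proved that it is NP-complete to decide whether $F$ has such a layout.

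Given $F$, we build two trees that share the vertex set $I=\{s\}\cup E$, where $s$ is a new vertex. In $G_1$ we join $s$ to every $a\in A$. For every $e=ab\in E$ we then add a new vertex $x_e$ adjacent to $a$ and to $e$. In $G_2$ we join $s$ to every $b\in B$, and for every $e=ab\in E$ we add a new vertex $y_e$ adjacent to $b$ and to $e$. The set $I$ is independent in both trees.

\begin{lemma}
\label{track}
$G_1$ and $G_2$ are simultaneous circle graphs if and only if $F$ has a $(2,2)$-track layout.
\end{lemma}
\begin{proof}
The ends of $s$ cut the circle into a clockwise arc $S_0$ and a counterclockwise arc $S_1$ from $s^0$ to $s^1$. We read both arcs starting at $s^0$.

Suppose that $F$ has a layout. List the edges $ab$ of colour $\sigma$ in lexicographic order. Along this list both $a$ and $b$ are non-decreasing. Place the words $e^0e^1$ on $S_\sigma$ in the order of the list. This defines a diagram on $I$, and by symmetry it suffices to extend it to $G_1$.

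Let $e_1,\dots,e_m$ be the edges of colour $\sigma$ at $a\in A$, which are consecutive in the list. Omitting superscripts, put
\[
W_\sigma(a)=(e_1\,x_{e_1}\,e_1)\,(e_2\,x_{e_2}\,e_2)\cdots(e_m\,x_{e_m}\,e_m)\;a\;x_{e_m}\cdots x_{e_2}\,x_{e_1}.
\]
If $m=0$, this is the word $a$. Write the words $W_\sigma(a)$ along $S_\sigma$ in the order of $A$. Then $e_i$ crosses only $x_{e_i}$, and $x_{e_i}$ crosses only $e_i$ and $a$. The chords of $A$ cross $s$. They do not cross each other, because they occur in the same order on both arcs. Hence we have a diagram of $G_1$.

For the other direction, let $D_1$ and $D_2$ be diagrams that agree on $I$. A chord $e\in E$ does not cross $s$, so both its ends lie on one arc $S_\sigma$. Set $\omega(e)=\sigma$. In $D_1$ the chords of $A$ cross $s$ and not each other, so they meet $S_0$ and $S_1$ in the same order. Take this as the order of $A$, and order $B$ in the same way using $D_2$.

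Let $e=ab$ and $e'=a'b'$ have colour $\sigma$, with $a<a'$. We claim that $e^0$ precedes $e'^0$ on $S_\sigma$. Suppose not, and walk in $D_1$ along $S_\sigma$ and then back along $S_{1-\sigma}$. We meet ends of $e',e,a',a$ in this order. This contradicts Lemma~\ref{onegap} for the sets $\{a,x_e,e\}$ and $\{a',x_{e'},e'\}$. By the same argument in $D_2$, if $b'<b$ then $e'^0$ precedes $e^0$. Since $D_1[I]=D_2[I]$, the inequalities $a<a'$ and $b'<b$ cannot both hold.
\end{proof}

\begin{theorem}
\label{hard}
For every fixed $k\ge2$, it is NP-complete to decide whether $k$ circle graphs are simultaneous. For $k=2$ this holds even if both graphs are trees of radius at most three and the shared graph has no edges.
\end{theorem}
\begin{proof}
The diagrams are a certificate, so the problem is in NP. Trees are circle graphs, and Lemma~\ref{track} gives hardness for $k=2$. For larger $k$, let $G_3=\dots=G_k=H$.
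\end{proof}

In particular, the sandwich problem for circle graphs is NP-complete even when the optional edges form a complete bipartite graph.

\section{Reduction to Split Trees}
\label{sec:split}

We now turn to the algorithm. In this section we describe the diagrams of one graph by Boolean variables, in such a way that the information to be compared on $I$ is an affine function of them. All arithmetic is over $GF(2)$. We write $[uv]=1$ if $u$ and $v$ are adjacent, and $[uv]=0$ otherwise.

Let $G$ be a connected circle graph with at least three vertices. A {\em split} is a partition of $V(G)$ into two parts of size at least two such that the edges between the parts form a complete bipartite graph on their endpoints. A connected graph with at least four vertices and no split is {\em prime}.

The {\em split tree} $T$ of $G$ records Cunningham's canonical decomposition along splits~\cite{Cun}. We use the form given in~\cite{GPTC}. The leaves of $T$ are the vertices of $G$. Each inner node $\mu$ has degree at least three and carries a graph $G_\mu$ whose vertices, called {\em markers}, correspond to the tree edges at $\mu$. Either $G_\mu$ is prime, or it is a clique or a star, in which case $\mu$ is {\em degenerate}. A path through $\mu$ uses two of its markers. Two vertices are adjacent in $G$ if and only if the path between them uses adjacent markers at every inner node.

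The {\em branch} $V_q$ of a marker $q$ of $\mu$ is the set of leaves reached from $\mu$ through $q$. A vertex $v$ is {\em long at} $\mu$ if the path from $v$ to $\mu$ uses adjacent markers at every node strictly between them. So vertices in different branches $V_q$ and $V_r$ of $\mu$ are adjacent exactly when both are long at $\mu$ and $[qr]=1$.

Diagrams $D_\mu$ of the graphs $G_\mu$ are {\em glued} as follows. Fix a direction for each edge between inner nodes. If the edge goes from marker $q$ to marker $r$, merge the diagrams $q^0Uq^1W$ and $r^0U'r^1W'$ into $UU'WW'$. After doing this for all such edges, rename each remaining marker after its leaf. We rely on three known facts.

\medskip
\noindent{\bf S1.} Every $G_\mu$ is a circle graph. The tree $T$ and one diagram of each $G_\mu$ can be computed in polynomial time~\cite{Cun,GPTC}.

\noindent{\bf S2.} The diagram of a prime circle graph is unique up to reflection and the turning of chords~\cite{Bou,GSH}.

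\noindent{\bf S3.} Gluing any choice of diagrams $D_\mu$ gives a diagram of $G$, and every diagram of $G$ arises in this way~\cite{Cou,CL,BRS}.

\medskip
Seen from a node $\mu$, the glued diagram $D$ is obtained from $D_\mu$ by replacing each end $q^\sigma$ with a {\em block} of consecutive ends of $V_q$. For an end $x$ of a vertex of $V_q$, let $\ell_\mu(x)=\sigma$ if $x$ lies in the block of $q^\sigma$.

A point is on {\em side} $0$ of a chord $u$ if it lies on the clockwise arc from $u^0$ to $u^1$, and on side $1$ otherwise. For $v\ne u$, let $\beta_D(u,v)$ be the side of $u$ that contains $v^0$. Then $v^\sigma$ is on side $\beta_D(u,v)+[uv]\sigma$ of $u$. We abbreviate $\beta_{D_\mu}$ to $\beta_\mu$.

\begin{lemma}
\label{path}
Consider a path from a leaf $v$ through inner nodes $\mu_1,\dots,\mu_m$ that enters $\mu_i$ by the marker $q_i$ and leaves it by $r_i$. Then $\ell_{\mu_1}(v^\sigma)=\sigma$, and for each end $x$ of $v$ and each $i<m$,
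\begin{equation}
\label{eq:step}
\ell_{\mu_{i+1}}(x)=\beta_{\mu_i}(r_i,q_i)+[q_ir_i]\,\ell_{\mu_i}(x)+\varepsilon_i.
\end{equation}
If $r_m$ leads to a leaf $u$, then
\begin{equation}
\label{eq:sum}
\beta_D(u,v)=\varepsilon+\sum_{i\,:\;u\text{ is long at }\mu_i}\beta_{\mu_i}(r_i,q_i).
\end{equation}
The constants $\varepsilon_i$ and $\varepsilon$ do not depend on the diagrams $D_\mu$. Moreover, a vertex that is long at $\mu$ has one end in each block of its marker.
\end{lemma}
\begin{proof}
The block containing $x$ at $\mu_i$ lies on side $\beta_{\mu_i}(r_i,q_i)+[q_ir_i]\ell_{\mu_i}(x)$ of $r_i$. Gluing sends the two sides of $r_i$ to the two blocks of $q_{i+1}$, by a rule that depends only on the direction of the tree edge. This gives (\ref{eq:step}).

If $r_m$ leads to $u$, then the same expression for $i=m$ is the side of $u$ containing $x$. Take $x=v^0$ and expand it using (\ref{eq:step}). The coefficient of $\beta_{\mu_i}(r_i,q_i)$ is $\prod_{h>i}[q_hr_h]$, which is $1$ exactly when $u$ is long at $\mu_i$. This gives (\ref{eq:sum}). Finally, (\ref{eq:step}) shows that $\ell_{\mu_i}(v^0)+\ell_{\mu_i}(v^1)=\prod_{h<i}[q_hr_h]$, which proves the last claim.
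\end{proof}

We next assign variables to each inner node $\mu$.

If $G_\mu$ is prime, fix a diagram $D^*$ of it. By S2, the diagram $D_\mu$ is described by a bit $\rho$, which says whether $D^*$ is reflected, and a bit $\tau_q$ for each marker, which says whether $q$ is turned. We have
\begin{equation}
\label{eq:prime}
\beta_\mu(q,r)=\beta_{D^*}(q,r)+\rho+\tau_q+[qr]\tau_r.
\end{equation}

If $\mu$ is degenerate, we single out a marker $z$, the {\em hub}, that is adjacent to all the others. In a star it is the centre. In a clique any marker will do, and we choose one in Section~\ref{sec:round}. Write $D_\mu=z^0Uz^1W$. Every marker $q\ne z$ has exactly one end in $U$, and we call this end $q^{\tau_q}$. For distinct $q,r\neq z$, put $t_{qr}=0$ if $q$ precedes $r$ in $U$, and $t_{qr}=1$ otherwise. The order in $W$ is the same as in $U$ for a clique and is reversed for a star. Hence the diagrams of $G_\mu$ correspond to arbitrary bits $\tau_q$ together with a transitive tournament $t$. We have
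\begin{equation}
\label{eq:deg}
\beta_\mu(z,q)=\tau_q,\qquad \beta_\mu(q,z)=\tau_q+1,\qquad \beta_\mu(q,r)=t_{qr}+\tau_q+[qr]\tau_r.
\end{equation}
These formulas are immediate when $\tau_q=\tau_r=0$, and the remaining terms account for turning $q$ and $r$.

A {\em setting} $y$ of $T$ gives values to all the variables, subject only to $t_{qr}+t_{rq}=1$. It is {\em transitive} if all its tournaments are transitive. For every setting, transitive or not, equations (\ref{eq:step})--(\ref{eq:deg}) define values $\beta_y(u,v)$ and $\ell_{\mu,y}(x)$. We have shown the following.

\begin{lemma}
\label{settings}
The values $\beta_y(u,v)$ and $\ell_{\mu,y}(x)$ are affine functions of $y$ that can be computed in polynomial time. Each transitive setting $y$ describes a diagram $D(y)$ of $G$ in which $\beta$ and $\ell_\mu$ take these values. Every diagram of $G$ is $D(y)$ for some transitive $y$.
\end{lemma}

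To restrict $T$ to $I$, we keep only the functions $\beta_y(u,v)$ with $u,v\in I$. Requiring these to agree in all $k$ trees is a linear condition, but it is not enough for compatibility. First, a solution need not be transitive. Second, these functions do not determine the cyclic order of three components of $H$ that lie side by side. The next section deals with both difficulties.

\section{Labeling and Rounding}
\label{sec:round}

Let $C_1,\dots,C_c$ be the vertex sets of the components of $H$. Order each component so that every vertex but the first has an earlier neighbour. These orders are chosen once and are used for all $k$ graphs. A {\em prefix} of a component is a non-empty initial segment of its order. The first vertex $a_i$ of $C_i$ is its {\em anchor}, and $a_i^0$ is its {\em anchor point}.

Throughout this section $G$ is one of the input graphs, assumed to be connected and to have at least three vertices, and $T$ is its split tree. A marker is {\em anchored} if its branch contains an anchor.

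A component $C$ {\em owns} a degenerate node $\mu$ if it meets at least two branches of $\mu$. In that case every branch $V_q$ that meets $C$ contains a vertex of $C$ that is long at $\mu$, because some edge within $C$ leaves $V_q$. The first such vertex is the {\em label} $\lambda(q)$. All other markers are unlabeled.

\begin{lemma}
\label{labels}
Let $\mu$ be a degenerate node. Then:

\noindent{\bf 1.} At most one component owns $\mu$. If $\mu$ is a star and has an owner, then its centre is labeled.

\noindent{\bf 2.} If $C$ owns $\mu$ and $\lambda(q)$ is not the earliest label at $\mu$, then $\lambda(q)$ is the first vertex of $C\cap V_q$.

\noindent{\bf 3.} An unlabeled marker whose branch meets $I$ is anchored.
\end{lemma}
\begin{proof}
(1) An owner contains an edge between two branches. The endpoints of this edge are long at $\mu$, and their markers form an edge of $G_\mu$. In a star, one of these markers is the centre. Given two edges of a clique or a star, equal or not, some endpoint of the first is adjacent to some endpoint of the second. So two owners would be joined by an edge of $G$, which is impossible.

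(2) Let $V_p$ be the branch containing the anchor of $C$, and let $q\ne p$ be labeled. The first vertex $v$ of $C\cap V_q$ has an earlier neighbour in $C$, which must lie in another branch. Both vertices are long at $\mu$. Hence $v=\lambda(q)$, and some label precedes it. It follows that the earliest label is $\lambda(p)$, and the claim holds.

(3) The branch meets a component that does not own $\mu$, so it contains that whole component.
\end{proof}

We {\em rank} the markers of each degenerate node. The labeled markers come first, in the order of their labels. Next come the other markers whose branches meet $I$, and then the rest, with ties broken arbitrarily. The hub of a clique is its first marker. By Lemma~\ref{labels}.1, the hub of any node with an owner is labeled.

A {\em junction} is an inner node with at least three anchored markers. A {\em profile} of $T$ prescribes the following values at every junction $\mu$:
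\begin{itemize}
\item the bit $\rho$, if $G_\mu$ is prime;
\item all the variables $\tau_q$ and $t_{qr}$ whose subscripts are anchored markers, where the prescribed part of $t$ must be transitive;
\item the values $\ell_{\mu,y}(a_i^0)$ for $i=1,\dots,c$.
\end{itemize}
A setting {\em fits} the profile if it has these values. This is a linear condition, and every transitive setting fits a profile.

Any three anchors lie in three different branches of a unique junction $\mu$. A profile determines the restriction of $D_\mu$ to the three corresponding markers, as well as the blocks containing the three anchor points. It therefore {\em predicts} a cyclic order for these points. If $y$ is transitive and fits the profile, the prediction is correct in $D(y)$.

We now {\em round} a setting $y$. At each degenerate node we sort the markers other than the hub as follows. Take the first-ranked marker $w$ as pivot, place $q$ before $w$ if $t_{qw}=0$ and after $w$ otherwise, and sort the two groups recursively. Replace $t$ by the resulting order, and leave all bits $\rho$ and $\tau_q$ as they are. The new setting is transitive, and its diagram is the {\em rounding} of $y$.

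A pair $\{q,r\}$ is {\em reversed} if $t_{qr}$ has changed. By (\ref{eq:prime}) and (\ref{eq:deg}), the value $\beta_\mu(q,r)$ changes only for reversed pairs. The next lemma says that a reversal is always concealed behind earlier shared chords.

\begin{lemma}
\label{reversed}
Let $y$ fit a profile and let $D$ be its rounding. Suppose that $\{q,r\}$ is reversed at $\mu$ and that both $V_q$ and $V_r$ meet $I$. Then $\mu$ has an owner $C$, and:

\noindent{\bf 1.} Some prefix $P$ of $C$ is disjoint from $V_q\cup V_r$ and has the property that no gap of $D[P]$ contains both an end of $V_q$ and an end of $V_r$.

\noindent{\bf 2.} Every vertex of $I\cap(V_q\cup V_r)$ that is long at $\mu$ belongs to $C$.
\end{lemma}
\begin{proof}
The markers $q$ and $r$ were not compared with each other. So they were sent to different groups by a pivot $w$ that is ranked before both, say with $q$ before $w$ and $r$ after it. In $y$ we have $t_{qw}=t_{wr}=0$, and also $t_{rq}=0$ because the pair is reversed.

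Suppose that $w$ is unlabeled. By the ranking, $q$ and $r$ are unlabeled too, and $V_w$ meets $I$. By Lemma~\ref{labels}.3 all three markers are anchored. Thus $\mu$ is a junction, and the cycle on $q,w,r$ contradicts the assumption that $y$ fits a profile. Hence $w$ is labeled, $\mu$ has an owner $C$, and the hub $z$ is labeled.

(1) Let $P$ be the prefix that ends at $\lambda(w)$. Either $V_q$ misses $C$, or $\lambda(q)$ comes after $\lambda(w)$ and is the first vertex of $C\cap V_q$ by Lemma~\ref{labels}.2. In both cases $P$ misses $V_q$. Likewise $P$ misses $V_r$.

By Lemma~\ref{path}, a label has one end in each block of its marker. If $\mu$ is a star, then $q$ and $r$ lie on opposite sides of $w$ in $D_\mu$. So the chord $\lambda(w)$ separates all ends of $V_q$ from all ends of $V_r$. If $\mu$ is a clique, then $z$ is ranked first, and so $\lambda(z)\in P$. The four markers appear in $D_\mu$ in the order $z\,q\,w\,r\,z\,q\,w\,r$. Thus the ends of $\lambda(z)$ and $\lambda(w)$ put the four blocks of $q$ and $r$ into four different gaps.

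(2) The hub is adjacent to $q$ and $r$, so such a vertex is adjacent to $\lambda(z)\in C$. Since it lies in $I$, it belongs to $C$.
\end{proof}

Fix a diagram of $G$. By Lemma~\ref{onegap}, each component of $H$ lies in a single gap of each other component. A component {\em separates} two others if they lie in different gaps of it. A triple of components is {\em unseparated} if no component of $H$, inside the triple or outside it, separates two of its members.

\begin{lemma}
\label{rounding}
Let $y$ fit a profile and let $D$ be its rounding. Then:

\noindent{\bf 1.} Let $u$ be a vertex of a component $C$, let $P_u$ be the set of vertices of $C$ that precede $u$, and let $v\in I\setminus(P_u\cup\{u\})$. If some gap of $D[P_u]$ contains an end of $u$ and an end of $v$, then $\beta_D(u,v)=\beta_y(u,v)$.

\noindent{\bf 2.} The anchor points of any unseparated triple appear in $D$ in the predicted cyclic order.
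\end{lemma}
\begin{proof}
(1) Suppose that the two values differ. By (\ref{eq:sum}), the path from $v$ to $u$ uses a reversed pair at some node $\mu$ at which $u$ is long. By Lemma~\ref{reversed}.2, the owner of $\mu$ is $C$. The prefix $P$ given by Lemma~\ref{reversed}.1 does not contain $u$, so $P\subseteq P_u$. Hence every gap of $D[P_u]$ lies within a gap of $D[P]$. No such gap contains ends of both $u$ and $v$, a contradiction.

(2) Suppose that the path between two of the anchors, $a_i$ and $a_h$, uses a reversed pair. Lemma~\ref{reversed}.1 gives a prefix $P$ of some component $C$ such that $a_i,a_h\notin P$ and the points $a_i^0,a_h^0$ lie in different gaps of $D[P]$. Since $P$ contains the anchor of $C$, this component is neither $C_i$ nor $C_h$. So $C$ separates $C_i$ from $C_h$, a contradiction.

Thus none of the three paths between the anchors uses a reversed pair. Let $\mu$ be the junction where they meet. By (\ref{eq:step}), rounding does not change $\ell_\mu$ at the three anchor points. Nor does it change $\rho$, or any variable that involves only the three markers. These are the values from which the prediction was made.
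\end{proof}

\section{Algorithm}

Assume for now that each $G_j$ is connected and has at least three vertices. Compute the split trees $T_1,\dots,T_k$, together with their labels and ranks. Call profiles $\pi_1,\dots,\pi_k$ of these trees {\em compatible} if they all predict the same cyclic order for every three anchor points. For each choice of compatible profiles, the algorithm looks for settings $y_1,\dots,y_k$ that satisfy the linear system
\begin{equation}
\label{eq:system}
\begin{array}{ll}
y_j\text{ fits }\pi_j &\quad\text{for all }j,\\[2pt]
\beta_{y_j}(u,v)=\beta_{y_1}(u,v)&\quad\text{for all }j\text{ and all distinct }u,v\in I.
\end{array}
\end{equation}
If one of these systems has a solution, the algorithm returns the roundings of $y_1,\dots,y_k$. Otherwise it reports that the graphs are not simultaneous.

\begin{lemma}
\label{complete}
If $G_1,\dots,G_k$ are simultaneous, then (\ref{eq:system}) has a solution for some compatible profiles.
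\end{lemma}
\begin{proof}
By Lemma~\ref{settings} there are transitive settings $y_j$ whose diagrams agree on $I$. Let $\pi_j$ be the profile that $y_j$ fits. All predictions are correct, so the profiles are compatible. The values $\beta_{y_j}(u,v)$ for $u,v\in I$ depend only on the common diagram on $I$.
\end{proof}

\begin{lemma}
\label{sound}
If $y_1,\dots,y_k$ satisfy (\ref{eq:system}) for compatible profiles, then their roundings agree on $I$.
\end{lemma}
\begin{proof}
Let $D$ and $D'$ be two of the roundings. We proceed in three steps.

\medskip
\noindent{\bf Step 1: Locating one end.}
Let $P$ be empty or a prefix of a component $C$, and suppose that $D[P]=D'[P]$. We claim that each end $x$ of each $v\in I\setminus P$ lies in the same gap of this diagram in $D$ as in $D'$.

We use induction on $|P|$, the empty case being trivial. Let $u$ be the last vertex of $P$, so that $P_u=P\setminus\{u\}$. By induction, $x$ lies in the same gap $g$ of $D[P_u]=D'[P_u]$ in both diagrams. If $g$ contains no end of $u$, we are done. Otherwise Lemma~\ref{rounding}.1 applies to both $D$ and $D'$. Together with (\ref{eq:system}) it gives $\beta_D(u,v)=\beta_{D'}(u,v)$, so $x$ is on the same side of $u$ in both.

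This side determines the gap. If $P_u$ is empty, the two sides of $u$ are the two gaps. If not, then $u$ crosses a chord of $P_u$, and so exactly one end of $u$ lies in $g$. That end cuts $g$ into two gaps, which lie on different sides of $u$.

\medskip
\noindent{\bf Step 2: The components and their gaps.}
A single chord has only one diagram. Suppose that $D[P]=D'[P]$ for a prefix $P$ of $C$, and let $v$ be the next vertex of $C$. By Step 1, each end of $v$ falls in the same gap in both diagrams. The two ends fall in different gaps, because $v$ crosses a chord of $P$. Hence $D$ and $D'$ agree on $P\cup\{v\}$, and by induction $D[C]=D'[C]$.

Step 1 with $P=C$ now shows that every other component lies in the same gap of $C$ in both diagrams. In particular, $D$ and $D'$ have the same unseparated triples. By Lemma~\ref{rounding}.2 and the compatibility of the profiles, the anchor points of each such triple have the same cyclic order in both.

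\medskip
\noindent{\bf Step 3: Assembling the components.}
Let $x$ be an end in a component $C$, and let $x'$ be its clockwise successor in $D[I]$. We show that $x'$ is determined by the information that Step 2 found to be common to $D$ and $D'$. This will prove $D[I]=D'[I]$.

Let $g$ be the gap of $D[C]$ that starts at $x$. If $g$ contains no component, then $x'$ is the successor of $x$ in $D[C]$. Otherwise let $\cal F$ be the set of components in $g$ that no component separates from $C$. The component $C'$ containing $x'$ belongs to $\cal F$, since $x$ and $x'$ are consecutive.

Any two members of $\cal F$ form an unseparated triple with $C$. Indeed, $C$ does not separate them, and any other component that did would separate one of them from $C$. So the order in which the anchor points of $\cal F$ occur along $g$ is common to $D$ and $D'$.

Every member of ${\cal F}\setminus\{C'\}$ lies in the same gap of $C'$ as $x$ does, and this is the gap that ends at $x'$. Walking clockwise from $x$, we therefore meet all ends of $C'$ before any end of another member of $\cal F$. Thus $C'$ is the member of $\cal F$ whose anchor point comes first along $g$. The end $x'$ is the one at which the gap of $C'$ containing $C$ ends.
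\end{proof}

\noindent{\bf Run time of the Algorithm}\\
Let $n$ be the total size of the input. In each split tree, the paths between the anchors form a subtree with at most $c$ leaves, and the junctions are its nodes of degree at least three. Hence there are fewer than $c$ junctions, with at most $3c$ anchored markers in total, and a profile consists of $O(c^2)$ bits. The algorithm therefore solves $2^{O(kc^2)}$ linear systems, each in polynomial time by Gaussian elimination. If $c\le2$ there are no junctions, and it solves a single system.

It remains to remove the assumptions on $G_j$. A component of $G_j$ that misses $I$ can be deleted, since its diagram can later be inserted into any gap. This leaves at most $c$ components, so for $c=1$ every $G_j$ is now connected.

If $G_j$ is still disconnected, then in any of its diagrams some two consecutive ends belong to different components. A new chord placed closely around these two ends crosses exactly their two chords. So if the graphs are simultaneous, they remain so after we connect each $G_j$ by at most $c-1$ suitably chosen unshared vertices of degree two. Conversely, deleting such vertices preserves a simultaneous representation. We try all $n^{O(kc)}$ choices and keep those that give connected circle graphs.

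Finally, a graph with fewer than three vertices can be enlarged by unshared pendant vertices, because a pendant chord can be added to any diagram. With Lemmas~\ref{complete} and~\ref{sound}, this proves our second result.

\begin{theorem}
\label{algorithm}
Let $G_1,\dots,G_k$ be circle graphs of total size $n$ whose shared graph has $c\ge1$ components. We can decide whether they are simultaneous, and if so find their diagrams,

\noindent{\bf 1.} in time $n^{O(1)}$, for arbitrary $k$, if $c=1$;

\noindent{\bf 2.} in time $2^{O(kc^2)}n^{O(1)}$ if every $G_j$ is connected;

\noindent{\bf 3.} in time $2^{O(kc^2)}n^{O(kc)}$ in general.
\end{theorem}

\begin{cor}
Let $N$ be an independent set of a graph $G$ such that $G-N$ is connected. We can decide in polynomial time whether $G$ can be made into a circle graph by adding edges within $N$.
\end{cor}
\begin{proof}
Let $I=V(G)\setminus N$. Such edges exist if and only if the graphs $G[I\cup\{v\}]$ for $v\in N$ are simultaneous circle graphs: restrict a diagram for one direction, and superimpose the diagrams for the other. Apply Theorem~\ref{algorithm}.1.
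\end{proof}

\section{Open Problem}

Theorem~\ref{hard} shows that bounding the number of graphs does not make the problem tractable, unless P${}={}$NP. Theorem~\ref{algorithm} shows that bounding both the number of graphs and the number of shared components does. We do not know whether bounding the number of shared components alone is enough. Our algorithm tries every profile of every graph, although only the cyclic orders of unseparated triples have to be matched. We conjecture that the problem can be solved in polynomial time for every fixed $c$ and arbitrary $k$.

\end{document}
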